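\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\it Proof. }}{\hfill$\Box$\vspace{2ex}}
\newenvironment{proof2}{\noindent{\it Proof. }}{\hfill$\Diamond$\vspace{2ex}}
\def\sm{\setminus}
\def\es{\emptyset}

\begin{document}

\title{Coloring graphs with homogeneous sets, clique cutsets\\ and amalgams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Penev proved that homogeneous sets, clique cutsets and amalgams together preserve $\chi$-boundedness. We show that they preserve polynomial $\chi$-boundedness: a bound $\chi\le\omega^k$ for the basic graphs yields $\chi\le\omega^{5k+25}$. Without amalgams we get $\chi\le\omega^{k+2}$, which is optimal up to the additive constant. We also find the order of the best $\chi$-bounding function for ($P_5$,\,house)-free graphs and for ($P_5$,\,bull)-free graphs.
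\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $\chi(G)$, $\omega(G)$ and $\alpha(G)$ for the chromatic number, clique number and stability number of $G$. A class is \emph{hereditary} if it is closed under taking induced subgraphs. It is \emph{$\chi$-bounded} \cite{Gyarfas} if some function $f$ satisfies $\chi(G)\le f(\omega(G))$ for all its members, and \emph{polynomially $\chi$-bounded} if $f$ can be chosen to be $\omega^k$ for some $k$. The second property is strictly stronger \cite{BDW}. A graph is \emph{$H$-free} if it has no induced copy of $H$. The \emph{house} is the complement of the five-vertex path $P_5$. The \emph{bull} is a triangle with pendant edges at two of its vertices. A \emph{cap} is an induced cycle of length at least four together with a vertex whose neighbors on it are exactly two consecutive vertices.

For disjoint $X,Y\subseteq V(G)$, we say that $X$ is \emph{complete} (\emph{anticomplete}) to $Y$ if all (none) of the edges between them are present. We consider three decompositions.
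\begin{itemize}\itemsep=0pt
\item A \emph{homogeneous set} is a set $X$ with $2\le|X|<|V(G)|$ such that each vertex outside $X$ is complete or anticomplete to $X$.
\item A \emph{clique cutset} is a clique $K$, possibly empty, such that $G\sm K$ is disconnected.
\item An \emph{amalgam} is a partition $(K,A_1,B_1,A_2,B_2)$ of $V(G)$ in which $B_1,B_2\ne\es$, $|A_i\cup B_i|\ge2$ for $i=1,2$, $K$ is a clique complete to $B_1\cup B_2$, $B_1$ is complete to $B_2$, and no other edge joins $A_1\cup B_1$ to $A_2\cup B_2$. If $K=\es$ it is a \emph{1-join}.
\end{itemize}
Given hereditary classes $\cal C$ and $\cal G$, we say that $\cal G$ is \emph{built from} $\cal C$ if every graph in ${\cal G}\sm{\cal C}$ has at least one of these decompositions.

Chudnovsky, Penev, Scott and Trotignon \cite{CPST} proved that homogeneous sets alone turn a bound $\omega^k$ into $\omega^{3k+11}$, and that homogeneous sets and clique cutsets together preserve $\chi$-boundedness. Bourneuf and Thomass\'e \cite{BT} lowered the exponent to $2k+3$. Dvo\v{r}\'ak and Kr\'al' \cite{DK} showed that 1-joins preserve $\chi$-boundedness, and Kim, Kwon, Oum and Sivaraman \cite{KKOS} obtained the polynomial version. Penev \cite{Penev} proved that every class built from a $\chi$-bounded class is $\chi$-bounded, but her bound is not polynomial. Pham and Trotignon \cite{PT} found a polynomial bound for one particular class decomposed by amalgams. To our knowledge, whether amalgams preserve polynomial bounds in general has remained open. We show that they do.

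\begin{theorem}\label{thm:main}
Let $k\ge1$, and let $\cal G$ be built from a class $\cal C$ whose members satisfy $\chi\le\omega^k$. Then every $G\in\cal G$ satisfies $\chi(G)\le\omega(G)^{5k+25}$.
\end{theorem}

We have not optimized this exponent. When amalgams are not used, the exponent need not be multiplied at all.

\begin{theorem}\label{thm:plus2}
In Theorem~\ref{thm:main}, suppose that every graph in ${\cal G}\sm{\cal C}$ has a homogeneous set or a clique cutset. Then every $G\in\cal G$ satisfies $\chi(G)\le\omega(G)^{k+2}$.
\end{theorem}

By the decomposition theorem of \cite{CCKV}, a cap-free graph is chordal, is triangle-free, or has one of our three decompositions. Chordal graphs are perfect, so Theorem~\ref{thm:main} with $k=\log_2t$ gives the following.

\begin{theorem}\label{thm:cap}
Let $t\ge2$, and let $G$ be a cap-free graph whose triangle-free induced subgraphs are all $t$-colorable. Then $\chi(G)\le\omega(G)^{5\log_2t+25}$.
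\end{theorem}

Nguyen \cite{Nguyen} proved that $P_5$-free graphs are polynomially $\chi$-bounded. The correct order of growth was unknown even for two well-studied subclasses. Fouquet, Giakoumakis, Maire and Thuillier \cite{FGMT} placed the best function for ($P_5$,\,house)-free graphs between $\omega^{\log_2(5/2)}$ (for infinitely many $\omega$) and $\binom{\omega+1}{2}$. Chudnovsky and Sivaraman \cite{CS} proved the upper bound $\binom{\omega+1}{2}$ for ($P_5$,\,bull)-free graphs. We determine both orders.

\begin{theorem}\label{thm:p5}
Let $c=\log_2(5/2)\approx1.322$, and let $G$ be a $P_5$-free graph with clique number $\omega\ge1$.
\begin{enumerate}\itemsep=0pt
\item[(a)] If $G$ is house-free, then $\chi(G)\le(4\omega^c-1)/3$.
\item[(b)] If $G$ is bull-free, then $\chi(G)\le(\frac12+o(1))\,\omega^2/\ln\omega$.
\end{enumerate}
Both bounds are tight up to a constant factor.
\end{theorem}

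The examples are known. An \emph{expansion} of a graph $H$ is obtained by replacing each vertex $v$ with a non-null graph on a set $Q_v$, where $Q_u$ is complete to $Q_v$ if $uv\in E(H)$ and anticomplete to it otherwise. It is a \emph{clique expansion} if every $Q_v$ is a clique. Start from one vertex, and $j$ times take the expansion of $C_5$ by five copies of the current graph. The result is ($P_5$,\,house)-free and has $5^j$ vertices and $\alpha=\omega=2^j$, so $\chi\ge\omega^c$. For (b), graphs with $\alpha\le2$ are ($P_5$,\,bull)-free, and one of them has clique number at most $\omega$ and $\chi\ge(R(3,\omega+1)-1)/2$. This is at least $(\frac14-o(1))\omega^2/\ln\omega$ by \cite{HHKP}. The same example shows that a constant below $\frac12$ in (b) would improve Shearer's upper bound on $R(3,k)$ \cite{Shearer}.

\bigskip

Our starting point is the method of Chudnovsky, Karthick, Maceli and Maffray \cite{CKMM} for ($P_5$,\,gem)-free graphs. Using a lemma of \cite{KM}, they replace homogeneous sets by cliques, and then color the clique expansions of a few basic graphs. Their homogeneous sets are perfect, so one number describes both the cliques in such a set and the colors it needs. Ours are not. We let a set of clique number $z$ add $z$ to a clique but ask for $F(z)$ colors, where $F$ is the bound being proved. Sorting homogeneous sets by clique number comes from \cite{CPST}, and keeping control of the colors on a neighborhood comes from the work on 1-joins \cite{DK,KKOS}. For amalgams we have to control a whole chain of neighborhoods at once.

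Here are the definitions. A \emph{weighting} $x$ of $G$ gives each vertex $v$ a positive integer $x_v$. For $S\subseteq V(G)$, let $x(S)=\sum_{v\in S}x_v$, and let $\omega_x(S)$ be the maximum of $x(Q)$ over the cliques $Q\subseteq S$. Let $F$ be a function from the non-negative integers to themselves that is \emph{superadditive}, that is, $F(a)+F(b)\le F(a+b)$. An \emph{$F$-coloring} of $(G,x)$ gives each vertex $v$ a set of exactly $F(x_v)$ colors, with disjoint sets on adjacent vertices. It is \emph{frugal on $S$} if at most $F(\omega_x(S))$ colors appear on $S$.

\begin{theorem}\label{thm:red}
Let $\cal G$ be built from $\cal C$, and let $F$ be superadditive. Suppose that for every $H\in\cal C$, every weighting of $H$, and every chain $V(H)=S_0\supseteq S_1\supseteq\cdots\supseteq S_r$, some $F$-coloring of $H$ is frugal on all of $S_0,\ldots,S_r$. Then every $G\in\cal G$, with any weighting, has an $F$-coloring that is frugal on $V(G)$.
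\end{theorem}

\section{Proof of Theorem~\ref{thm:red}}

Let $N(v)$ be the set of neighbors of $v$, and let $N[v]=N(v)\cup\{v\}$. Put
\[
U_G(v)=\{w\mid N[w]\supseteq N[v]\},\qquad C_G(v)=N[v]\sm U_G(v).
\]
We call $C_G(v)$ the \emph{core} of $v$. The set $U_G(v)$ is a clique that contains $v$ and is complete to $C_G(v)$. A \emph{flag} is a sequence $v_1,\ldots,v_r$ of vertices, with $r\ge0$, such that $N[v_1]\supseteq\cdots\supseteq N[v_r]$. Any two vertices of a flag are equal or adjacent, and $C_G(v_1)\supseteq\cdots\supseteq C_G(v_r)$. We prove the following stronger statement.

\begin{quote}
$(*)$ For every $G\in\cal G$, every weighting $x$ and every flag $v_1,\ldots,v_r$, some $F$-coloring is frugal on $V(G)$ and on each $C_G(v_i)$.
\end{quote}

Take a counterexample with $|V(G)|$ minimum. By hypothesis $G\notin\cal C$, so $G$ has one of the three decompositions.

\begin{claim}\label{cl:ind}
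Let $G'$ be a proper induced subgraph of $G$, with any weighting and any flag. Then some $F$-coloring of $G'$ is frugal on $V(G')$ and, for each vertex $v$ of that flag, on both $C_{G'}(v)$ and $C_G(v)\cap V(G')$.
\end{claim}
\begin{proof2}
By minimality, some $F$-coloring is frugal on $V(G')$ and on each $C_{G'}(v)$. The set $C_G(v)\cap V(G')$ is the union of $C_{G'}(v)$ and a subset of $U_{G'}(v)$. By superadditivity, a coloring that is frugal on a set stays frugal when we add a clique complete to that set.
\end{proof2}

\begin{claim}\label{cl:twins}
No two vertices of $G$ have the same closed neighborhood, and no vertex is adjacent to all others.
\end{claim}
\begin{proof2}
Suppose that $N[a]=N[b]$ with $a\ne b$. Then $a$ and $b$ have the same core, and every core contains both or neither of them. Delete $b$, give $a$ the weight $x_a+x_b$, and replace $b$ by $a$ in the flag. This does not change $\omega_x$ on $V(G)$ or on any core. Apply Claim~\ref{cl:ind}, and share the $F(x_a+x_b)\ge F(x_a)+F(x_b)$ colors of $a$ between $a$ and $b$. Then $(*)$ holds, a contradiction.

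Now suppose that $w$ is adjacent to all other vertices. It is the only such vertex, so $C_G(w)=V(G)\sm\{w\}$. Also, $w$ lies in no core. Apply Claim~\ref{cl:ind} to $G\sm w$, with $w$ removed from the flag, and give $w$ new colors. Again $(*)$ holds.
\end{proof2}

\begin{claim}\label{cl:part}
There is a partition $(K,A_1,B_1,A_2,B_2)$ of $V(G)$ with the adjacencies of an amalgam such that either
\begin{enumerate}\itemsep=0pt
\item[(i)] $B_1=B_2=\es$, and $A_1,A_2$ are non-empty; or
\item[(ii)] for $i=1,2$, the set $B_i$ is non-empty and each of its vertices has a non-neighbor in $B_i$ other than itself.
\end{enumerate}
\end{claim}
\begin{proof2}
A clique cutset gives (i), so assume that there is none. In particular $G$ is connected. If $G$ has an amalgam, start with that partition. Otherwise $G$ has a homogeneous set $X$. Then start with $K=A_2=\es$ and $B_2=X$, with $B_1$ the set of vertices complete to $X$, and with $A_1$ the rest.

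For $i=1,2$, move into $K$ every vertex of $B_i$ that is adjacent to all other vertices of $B_i$. The adjacency conditions are preserved. If both sets $B_i$ are still non-empty, then (ii) holds. Otherwise $A_1\cup B_1$ is now anticomplete to $A_2\cup B_2$. As $K$ is not a cutset, one of these two sets is now empty. That side was originally a clique whose vertices all have the same closed neighborhood, so by Claim~\ref{cl:twins} it was a single vertex. This is possible only if we started from $X$ and $|V(G)\sm X|=1$. But then that vertex is adjacent to all others, contrary to Claim~\ref{cl:twins}.
\end{proof2}

Put $V_i=A_i\cup B_i$.

\begin{claim}\label{cl:side}
The flag does not meet both $V_1$ and $V_2$.
\end{claim}
\begin{proof2}
Otherwise it contains adjacent vertices $v\in B_1$ and $v'\in B_2$, say with $N[v]\supseteq N[v']$. Then $N[v]\supseteq B_1$, contrary to (ii).
\end{proof2}

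By symmetry assume that the flag lies in $K\cup V_1$. In case (i), let $G_i=G[K\cup V_i]$ for $i=1,2$. In case (ii), pick $m\in B_2$ and $u\in B_1$, let
\[
G_1=G[K\cup V_1\cup\{m\}],\qquad G_2=G[K\cup V_2\cup\{u\}],
\]
and give $m$ the weight $\omega_x(B_2)$ in $G_1$. All other weights are unchanged. In both cases $G_1$ and $G_2$ are proper induced subgraphs of $G$.

Let $\cal S$ consist of $V(G)$ and the cores $C_G(v_i)$. In case (ii), each $S\in\cal S$ contains $B_2$ or is disjoint from it. Indeed, if $v_i\in A_1$ then $v_i$ has no neighbor in $B_2$. If $v_i\in K\cup B_1$ then $B_2\subseteq N[v_i]$, and (ii) shows that no vertex of $B_2$ lies in $U_G(v_i)$. So, in either case, every clique of $G_1$ inside $S$ has weight at most $\omega_x(S)$, since $m$ can be replaced by a heaviest clique of $B_2$. By Claim~\ref{cl:ind}, $G_1$ has an $F$-coloring $\phi_1$ that uses at most $F(\omega_x(S))$ colors on $S\cap V(G_1)$ for every $S\in\cal S$.

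Let $S_0=V(G)$, and let $S_1\supseteq\cdots\supseteq S_p$ be the cores in $G$ of those flag vertices that lie in $K$. These vertices form a flag of $G_2$. In case (ii) we append $u$ to it. This is allowed because the closed neighborhood of $u$ in $G_2$ is $K\cup B_2\cup\{u\}$. Moreover $C_{G_2}(u)=B_2$ by (ii). Apply Claim~\ref{cl:ind} and then discard $u$. We get an $F$-coloring $\phi_2$ of $G[K\cup V_2]$ that is frugal on $B_2$ and uses at most $F(\omega_x(S_i))$ colors on $S_i\cap(K\cup V_2)$, for $0\le i\le p$.

Since $K$ is a clique complete to $B_2$, we can rename the colors of $\phi_2$ so that $\phi_2$ agrees with $\phi_1$ on $K$ and, in case (ii), uses only colors of $\phi_1(m)$ on $B_2$. Let $Z$ be the set of colors of $\phi_2$ on $K\cup B_2$, and let $Z_i$ be the set of its colors on $(K\cup B_2)\cap S_i$.

\begin{claim}\label{cl:Z}
For $0\le i\le p$ and $j=1,2$, the colors of $Z$ that $\phi_j$ uses on $S_i$ are exactly those of $Z_i$.
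\end{claim}
\begin{proof2}
We have $B_2\subseteq S_i$, so both colorings use all of $Z_i$ on $S_i$. A color of $Z\sm Z_i$ belongs to a vertex of $K\sm S_i$. Then $S_i=C_G(v)$ for some $v\in K$, and that vertex lies in $U_G(v)$. It is therefore complete to $S_i$, so its colors do not appear on $S_i$.
\end{proof2}

Let $Y^j_i$ be the set of colors outside $Z$ that $\phi_j$ uses on $S_i$. For each $j$, the sets $Y^j_0\supseteq\cdots\supseteq Y^j_p$ form a chain. Order the colors outside $Z$ so that every $Y^1_i$ is an initial segment. Then rename the colors of $\phi_2$ outside $Z$ so that every $Y^2_i$ is an initial segment of the same order.

Now color $K\cup V_1$ by $\phi_1$ and $V_2$ by $\phi_2$. This is an $F$-coloring of $G$, because the only edges between $V_1$ and $V_2$ join $B_1$ to $B_2$, and $B_2$ uses only colors of $m$. By Claim~\ref{cl:Z}, the number of colors on $S_i$ is at most
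\[
|Z_i|+\max\{|Y^1_i|,|Y^2_i|\}\le F(\omega_x(S_i)).
\]
Any other $S\in\cal S$ is the core of a vertex of $V_1$, so $S\cap V_2$ is $\es$ or $B_2$. Hence every color on $S$ is already used by $\phi_1$ on $S\cap V(G_1)$. Thus $(*)$ holds for $G$, a contradiction. This proves Theorem~\ref{thm:red}. \hfill$\Box$

\section{Bounding the chromatic number}

\subsection{Coloring weighted basic graphs}

In this subsection $k\ge1$, and $H$ is a graph whose induced subgraphs all satisfy $\chi\le\omega^k$.

\begin{lemma}\label{lem:chain}
Let $D=\lceil5k\rceil+23$ and $F(z)=\sum_{h=1}^z h^D$. For every weighting $x$ of $H$ and every chain $V(H)=S_0\supseteq\cdots\supseteq S_r$, some $F$-coloring of $H$ is frugal on every $S_i$.
\end{lemma}
\begin{proof}
For a vertex $v$, let $\ell_v=\omega_x(S_i)$, where $i$ is largest such that $v\in S_i$. Every clique lies in the largest of the sets $S_i$ chosen for its vertices. Therefore
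\begin{equation}\label{eq:level}
x(Q)\le\max_{v\in Q}\ell_v\quad\mbox{for every non-empty clique }Q.
\end{equation}
For each integer $h\ge1$, take $h^D$ colors and say that they have \emph{height} $h$. It suffices to find an $F$-coloring in which each $v$ gets colors of height at most $\ell_v$. Call $v$ \emph{light} if $x_v\le\frac23\ell_v$, and \emph{heavy} otherwise.

\smallskip
\noindent(I) \emph{Light vertices.} The \emph{window} of a light vertex $v$ is the set of integers $h$ with $\ell_v-x_v/4<h\le\ell_v$. It has at least $x_v/4$ members. We shall give $v$ exactly $4x_v^D$ colors of each height in its window. This makes at least $x_v^{D+1}\ge F(x_v)$ colors, and we discard the surplus. For $h$ in the window of $v$ we have $h>\frac32x_v-\frac14x_v$, and so
\begin{equation}\label{eq:window}
x_v<\tfrac45h\quad\mbox{and}\quad\ell_v<\tfrac65h.
\end{equation}

For $j\ge0$, let $L_{h,j}$ be the set of light vertices $v$ that have $h$ in their window and satisfy $2^j\le x_v<2^{j+1}$. Put $y=2^{j+1}/h$ and $\rho=\min\{y,\frac45\}$. By (\ref{eq:level}) and (\ref{eq:window}), a clique in $L_{h,j}$ has at most $\frac{12}{5y}$ vertices, and every vertex of $L_{h,j}$ has weight at most $\rho h$. Take an optimal coloring of $H[L_{h,j}]$ and give each color class its own block of colors of height $h$. The number of colors needed is at most
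\[
4(\rho h)^D\Big(\frac{12}{5y}\Big)^k\le4\Big(\frac{12}5\Big)^k\Big(\frac45\Big)^{D-k-1}y\,h^D\le\frac{y\,h^D}{32}=\frac{2^jh^{D-1}}{16}.
\]
Here we used $D-k-1\ge4k+22$, $\frac{12}5(\frac45)^4<1$ and $(\frac45)^{22}<\frac1{128}$. Use disjoint sets of colors for different $j$. Summing over $j$, we obtain for every $z\ge0$:
\begin{equation}\label{eq:used}
\mbox{light vertices of weight at most $z$ use at most $zh^{D-1}/8$ colors of height $h$.}
\end{equation}
By (\ref{eq:window}) we may take $z=h$, so there are enough colors of each height.

\smallskip
\noindent(II) \emph{Heavy vertices.} We color these greedily, in non-decreasing order of $\ell_v$. Let $v$ be heavy, and put $\ell=\ell_v$ and $s=\ell-x_v$, so that $0\le s<\ell/3$. We count the colors of height at most $\ell$ that already appear on neighbors of $v$.

Suppose that a light neighbor $u$ has such a color. Then $\ell_u<\ell+x_u/4$, so (\ref{eq:level}) gives $x_u+x_v\le\ell+x_u/4$. Hence $x_u\le4s/3$. Chebyshev's sum inequality gives $\sum_{h\le\ell}h^{D-1}\le2F(\ell)/\ell$. So by (\ref{eq:used}), the light neighbors account for at most
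\[
\frac s6\sum_{h\le\ell}h^{D-1}\le\frac{sF(\ell)}{3\ell}
\]
colors.

Suppose that $u$ is a heavy neighbor colored before $v$. Then $\ell_u\le\ell$, so $x_u\le s$ by (\ref{eq:level}), and $\ell_u<3s/2<\ell/2$. Since $F(\ell)\ge\ell^{D+1}/(D+1)$, such neighbors account for at most
\[
\frac{3s}2\Big(\frac\ell2\Big)^D\le\frac{3(D+1)}{2^{D+1}}\cdot\frac{sF(\ell)}\ell\le\frac{sF(\ell)}{3\ell}
\]
colors.

Thus at least $F(\ell)-sF(\ell)/\ell=x_vF(\ell)/\ell$ colors remain for $v$. This is at least $F(x_v)$, because $F(z)/z$ is non-decreasing.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}.} The function $F$ of Lemma~\ref{lem:chain} is superadditive, with $F(1)=1$ and $F(z)\le z^{D+1}\le z^{5k+25}$. By that lemma, Theorem~\ref{thm:red} applies. Give every vertex of $G$ weight $1$. \hfill$\Box$

\begin{lemma}\label{lem:plus2}
Let $F(z)=\lfloor z^{k+2}\rfloor$. For every weighting $x$ of $H$, some $F$-coloring of $H$ is frugal on $V(H)$.
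\end{lemma}
\begin{proof}
Let $q=\omega_x(V(H))$ and $L_m=\{v\mid\lfloor q/x_v\rfloor=m\}$. A clique in $L_m$ has at most $m$ vertices, each of weight at most $q/m$. So $L_m$ has an $F$-coloring with at most $m^k(q/m)^{k+2}=q^{k+2}/m^2$ colors. For $a\ge2$ we have $\sum_{m\ge a}m^{-2}\le\frac2{2a-1}<1$. Hence we can color the sets $L_m$ with $m\ge2$ by disjoint subsets of a palette of size $F(q)$.

The set $L_1$ is stable, so its vertices can be treated one at a time. Let $v\in L_1$. We may assume that $v$ has a neighbor, so that $x_v<q$. Put $a=\lfloor q/(q-x_v)\rfloor\ge2$. The neighbors of $v$ lie in $\bigcup_{m\ge a}L_m$, and $x_v<qa/(a+1)$. There are enough colors left for $v$, since $k+2\ge3$ and
\[
\Big(\frac a{a+1}\Big)^3+\frac2{2a-1}\le1.
\]
This inequality is equivalent to $4a^3-3a^2-7a-3\ge0$, which holds for $a\ge2$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:plus2}.} Let $F(z)=\lfloor z^{k+2}\rfloor$. We show by induction on $|V(G)|$ that every weighted $G\in\cal G$ has an $F$-coloring that is frugal on $V(G)$. If $G\in\cal C$, apply Lemma~\ref{lem:plus2}. If $G$ has a clique cutset $K$, color the two sides, each together with $K$, and permute colors so that they agree on $K$. If $G$ has a homogeneous set $X$, keep one vertex of $X$, give it weight $\omega_x(X)$, and color the smaller graph. The $F(\omega_x(X))$ colors of that vertex suffice for $G[X]$, by induction. The theorem is the case where all weights are $1$. \hfill$\Box$

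\subsection{Coloring ($P_5$,\,house)-free and ($P_5$,\,bull)-free graphs}

A graph is \emph{prime} if it has at least four vertices and no homogeneous set. We use two results of Gallai. First, if a graph on at least two vertices and its complement are both connected, then it is an expansion of a prime graph \cite{Gallai67}. Second, if the complement of $G$ is connected and deleting any vertex of $G$ lowers $\chi(G)$, then $|V(G)|\ge2\chi(G)-1$ \cite{Gallai63}. We also use the following structural result.

\begin{theorem}[Fouquet \cite{Fouquet}; see also \cite{KMP}]\label{thm:fouquet}
A prime ($P_5$,\,house)-free graph is perfect or is $C_5$. A prime ($P_5$,\,bull)-free graph is perfect or has a triangle-free complement.
\end{theorem}

\begin{lemma}\label{lem:min}
Let $F$ be a real superadditive function on the positive integers with $F(1)=1$. Let $G$ be minimal, under taking non-null induced subgraphs, such that $\chi(G)>F(q)$, where $q=\omega(G)$. Then $G$ has an imperfect prime induced subgraph $H$, with a weighting $x$, such that $\omega_x(V(H))=q$, $x_v<q$ for all $v$, and
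\[
2\chi(G)\le1+\sum_{v\in V(H)}F(x_v).
\]
\end{lemma}
\begin{proof}
Since $F$ is superadditive, $G$ and its complement are connected, and deleting any vertex lowers $\chi(G)$. So $G$ is an expansion of a prime graph $H$, by sets $Q_v$. Put $x_v=\omega(G[Q_v])$. Then $\omega_x(V(H))=q$, and $x_v<q$ because $H$ is connected. By minimality, $\chi(G[Q_v])\le F(x_v)$.

Let $G^*$ be the clique expansion of $H$ whose cliques have sizes $\chi(G[Q_v])$. Then $\chi(G^*)=\chi(G)$. If $H$ were perfect, then $G^*$ would be perfect \cite{Lovasz}, and $\chi(G)=\omega(G^*)\le F(q)$. So $H$ is imperfect. Deleting a vertex of $G^*$ corresponds to replacing some $Q_v$ by a proper subset whose chromatic number is one less, so it lowers $\chi(G^*)$. The complement of $G^*$ is connected, and therefore $2\chi(G)-1\le|V(G^*)|\le\sum_vF(x_v)$.
\end{proof}

\begin{theorem}[Martinsson and Steiner \cite{MS}]\label{thm:ms}
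Let $\varphi(z)=(z\ln z-z+1)/(z-1)^2$, extended continuously to $z=0$ and $z=1$. Every triangle-free graph with positive weights $x$ has a random stable set that contains each vertex $v$ with probability at least $\varphi(x(N(v))/x_v)$.
\end{theorem}

\begin{lemma}\label{lem:alpha2}
Let $H$ be the complement of a triangle-free graph, with a weighting $x$ such that $x_v<q=\omega_x(V(H))$ for all $v$. Put $s_v=\ln(q/x_v)$. Then there are numbers $\eta_v\ge\max\{1+\frac23s_v,\,2s_v-2\}$ such that $\sum_v\eta_vx_v^2\le2q^2$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:ms} to $\overline H$. Its stable sets, including its neighborhoods, are cliques of $H$ and so have weight at most $q$. Since $\varphi$ is decreasing, $q\ge\sum_vx_v\varphi(q/x_v)$. So we may take $\eta_v=2(q/x_v)\varphi(q/x_v)$. With $y=1-x_v/q$ we have $s_v=\sum_{n\ge1}y^n/n$ and
\[
\eta_v=\frac{2(s_v-y)}{y^2}=1+\sum_{n\ge1}\frac{2n}{n+2}\cdot\frac{y^n}n.
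\]
The first expression is at least $2s_v-2$, and the second is at least $1+\frac23s_v$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:p5}.} Tightness was shown in Section~1. In each part we choose $F$, suppose that $G$ is a minimal counterexample to $\chi\le F(\omega)$, and take $H,x,q$ from Lemma~\ref{lem:min}. It then suffices to prove
\begin{equation}\label{eq:goal}
\sum_vF(x_v)\le2F(q)-1.
\end{equation}

\noindent(a) Let $F(z)=(4z^c-1)/3$. By Theorem~\ref{thm:fouquet}, $H=C_5$. Consider the polytope given by $x_i\ge0$ and $x_i+x_{i+1}\le q$, with indices modulo $5$. The convex function $\sum_ix_i^c$ attains its maximum at a vertex of this polytope. At a vertex, either some $x_i$ is $0$ or all five edge constraints are tight. In the first case the other four coordinates form two adjacent pairs, so $\sum_ix_i^c\le2q^c$. In the second case $\sum_ix_i^c=5(q/2)^c=2q^c$. Hence $\sum_vF(x_v)\le(8q^c-5)/3=2F(q)-1$.

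\smallskip
\noindent(b) Fix $0<\varepsilon<1$, and put
\[
\sigma=\frac8\varepsilon,\qquad\delta=\frac{\ln(1+\sigma/2)}{\sigma}<\frac12,\qquad\gamma=\frac1{6+3\sigma}.
\]
Choose $q_0\ge1$ such that $2\gamma q^2\ge(q+\gamma)(1+2\ln q)$ for all $q\ge q_0$. Let $\psi$ be the continuous function that equals $1$ on $[0,\ln q_0]$ and satisfies $\psi'=\min\{\delta\psi,\,2-\varepsilon\}$ afterwards. Put $F(z)=z^2/\psi(\ln z)$. Then $F(1)=1$, and $F$ is superadditive because $F(z)/z$ is non-decreasing. Moreover $F(z)\sim z^2/((2-\varepsilon)\ln z)$. As $\varepsilon$ is arbitrary, the bound $\chi\le F(\omega)$ implies (b).

By Theorem~\ref{thm:fouquet}, Lemma~\ref{lem:alpha2} applies to $H$. If $q\le q_0$, then $\sum_vF(x_v)=\sum_vx_v^2$ is an integer less than $2q^2=2F(q)$, and (\ref{eq:goal}) holds. So let $q>q_0$, and put $R_v=\psi(\ln q)/\psi(\ln x_v)$. Note that $s_v\ge1/q$.

If $s_v\le\sigma$, then $R_v\le e^{\delta s_v}\le1+s_v/2$, and so
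\[
\frac{\eta_v}{R_v}\ge1+\frac{s_v}{6+3s_v}\ge1+\frac\gamma q.
\]
If $s_v>\sigma$, then $R_v\le1+(2-\varepsilon)s_v\le2s_v$ and $\eta_v-R_v\ge\varepsilon s_v-3\ge\varepsilon s_v/2$. So $\eta_v/R_v\ge1+\varepsilon/4\ge1+\gamma/q$ in this case too. Therefore
\[
\sum_vF(x_v)=\frac{\sum_vR_vx_v^2}{\psi(\ln q)}\le\frac{2F(q)}{1+\gamma/q}=2F(q)-\frac{2\gamma F(q)}{q+\gamma}.
\]
Since $F(q)\ge q^2/(1+2\ln q)$, the choice of $q_0$ gives (\ref{eq:goal}). \hfill$\Box$

\end{document}
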